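\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\df}{\,\mathrm{d}}
\newcommand{\innerp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{A short proof that multiplicative chaos determines the log-correlated field}
\author{Claude}
\date{Autonomous unpublished manuscript}
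\maketitle

\section*{Abstract}
We give a short proof of Vihko's theorem that a log-correlated Gaussian field can be recovered from the logarithms of the local masses of its multiplicative chaos, in every dimension $d$ and for all $0<\gamma\leq\sqrt{2d}$. The key point is that the gradient of the logarithm of a mass with respect to the field is $\gamma$ times a probability measure. Gaussian integration by parts turns this into the required decorrelation estimate, with no decomposition of the field. The proof gives convergence in $L^2$, and it applies to every covariance of the form logarithm plus continuous function for which the chaos exists. The mildly non-Gaussian case follows.

\tableofcontents

\section{Introduction and main results}

This paper is about recovering a log-correlated field $G$ from its Gaussian multiplicative chaos (GMC), the random measure ``$e^{\gamma G(x)}\df x$'' introduced by Kahane \cite{Ka85}. Background can be found in the surveys \cite{RV14,Po21}. The measure is carried by a set of Lebesgue measure zero, so it is not evident that it remembers the whole field.

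Berestycki, Sheffield and Sun \cite{BSS23} proved that it does for the planar Gaussian free field and its continuous perturbations, when $\gamma<2$. They compare the logarithm of the mass of a small ball with a local average of the field, and show that the errors at distant points are almost uncorrelated. For this they use the Markov property and bound the oscillation of the harmonic part; see also the account by Aru \cite{Ar20}. The corresponding question for imaginary chaos is treated in \cite{AJ21}.

Vihko \cite{Vi24} extended the reconstruction to all dimensions and to the critical parameter. In that proof the field is written as a $\star$-scale invariant field plus a H\"older-continuous one \cite{JSW19}, and the former is split into coarse and fine scales. Decorrelation then follows from a functional limit theorem for the coarse part, independence properties of the fine part, and uniform integrability based on Dudley's theorem and the Borell--TIS inequality.

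All of these proofs for real chaos obtain decorrelation by splitting the field into independent pieces. We show that no splitting is needed: \emph{the covariance of the errors in two disjoint balls is at most four times the oscillation of the covariance kernel on the product of the balls.} This follows from one Gaussian integration by parts, and the critical case needs no separate treatment.

Let us fix the setting. Let $D\subset\R^d$ be a domain. By a \emph{log-correlated Gaussian field} on $D$ we mean a centred Gaussian random distribution $G$ with covariance kernel
\begin{equation}\label{eq:kernel}
C_G(x,y)=\log(|x-y|^{-1})+g_G(x,y),\qquad g_G\in C(D\times D).
\end{equation}
Fix a smooth probability density $\theta$ with compact support in $B_1(0)$, and put $\theta_\delta=\delta^{-d}\theta(\cdot/\delta)$ and $G_\delta=G*\theta_\delta$. For $0<\gamma\leq\gamma_c:=\sqrt{2d}$ set
\begin{equation}\label{eq:approx}
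\nu_{\gamma,\delta,G}(\mathrm{d}y):=c_\delta\, e^{\gamma G_\delta(y)-\frac{\gamma^2}{2}\E[G_\delta(y)^2]}\df y,
\qquad
c_\delta:=\begin{cases}1,&\gamma<\gamma_c,\\ \sqrt{\log(\delta^{-1})},&\gamma=\gamma_c.\end{cases}
\end{equation}
A random Radon measure $\nu_{\gamma,G}$ on $D$ is the \emph{GMC measure} of $G$ if $\nu_{\gamma,\delta,G}(f)\to\nu_{\gamma,G}(f)$ in probability as $\delta\to0$, for every $f\in C_c(D)$. It always exists for $\gamma<\gamma_c$ \cite[Theorem 1.1]{Be17}. It exists for $\gamma=\gamma_c$ if $g_G\in H^s_{loc}(D\times D)$ for some $s>d$ \cite[Theorem 5.3]{JSW19}, and so in particular under the assumptions of \cite{Vi24}.

\subsection{Main results}

Throughout, $\eta\in C_c(\R^d)$ is non-negative with $\int\eta\df x=1$ and $\supp(\eta)\subset B_1(0)$. We write $\eta_\eps=\eps^{-d}\eta(\cdot/\eps)$ and $\eta_{\eps,x}=\eta_\eps(\cdot-x)$, where $0<\eps\leq 1/2$.

\begin{maintheorem}\label{thm:A}
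Let $d\geq1$ and $\gamma\in(0,\sqrt{2d}]$, and let $G$ be a log-correlated Gaussian field on $D$ with GMC measure $\nu_{\gamma,G}$. The counter term
\[
F_{\gamma,\eps,\eta}(x):=\frac1\gamma\E\big[\log\nu_{\gamma,G}(\eta_{\eps,x})\big]
\]
is finite for $x\in D$ with $\dist(x,\partial D)>2\eps$, and for every $\psi\in C_c^\infty(D)$
\[
\int_D\psi(x)\Big(\frac1\gamma\log\nu_{\gamma,G}(\eta_{\eps,x})-F_{\gamma,\eps,\eta}(x)\Big)\df x
\overset{\eps\to0}{\longrightarrow}\innerp{G}{\psi}
\]
in $L^2(\P)$, and hence in probability.
\end{maintheorem}

The counter term depends on $G$ only through its law. Thus $G$ is measurable with respect to the completion of $\sigma(\nu_{\gamma,G})$. The second theorem covers the mildly non-Gaussian fields of \cite{Vi24}.

\begin{maintheorem}\label{thm:B}
Let $\gamma$, $G$ and $F_{\gamma,\eps,\eta}$ be as in Theorem \ref{thm:A}. Let $X=G+H$, where $H$ is an a.s.\ continuous random function on $D$, not necessarily Gaussian or independent of $G$. Put $\nu_{\gamma,X}:=e^{\gamma H}\nu_{\gamma,G}$. Then for every $\psi\in C_c^\infty(D)$
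\[
\int_D\psi(x)\Big(\frac1\gamma\log\nu_{\gamma,X}(\eta_{\eps,x})-F_{\gamma,\eps,\eta}(x)\Big)\df x
\overset{\eps\to0}{\longrightarrow}\innerp{X}{\psi}
\]
in probability.
\end{maintheorem}

These statements contain Theorems A and B of \cite{Vi24}. (The value $\gamma=0$ has to be left out there as well, since the formula divides by $\gamma$.) They also give slightly more. The convergence in Theorem \ref{thm:A} is in $L^2$, Theorem \ref{thm:B} includes $\gamma_c$, and for $\gamma<\gamma_c$ the function $g_G$ need only be continuous.

Several ideas below come from earlier work. The reduction to a variance bound for $|x-x'|\leq\sqrt\eps$ and a covariance bound elsewhere is from \cite{BSS23}, and so is the passage from Theorem \ref{thm:A} to Theorem \ref{thm:B}. Our variance bound is the standard rescaling argument with Kahane's inequality. The Gaussian covariance formula is classical \cite{HPS98,BGH01}, and applying it to logarithms of partition functions is familiar from spin glass theory \cite{Ch14}. Our contribution is the covariance bound \eqref{eq:cov} and its use in place of a decomposition of the field.

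\subsection*{Structure of the rest of the paper and some notation}

Section \ref{sec:prelim} contains two Gaussian inequalities and the one fact about GMC that we quote. In Section \ref{sec:proofs} we state the variance and covariance bounds, deduce the main theorems from them, and then prove them. We write $\nu(f)=\int f\df\nu$. The letter $C$ denotes a finite constant which may vary between occurrences, but which does not depend on $\eps$, $\delta$, $x$ or $x'$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Two Gaussian inequalities}

The first inequality is a consequence of the Gaussian covariance formula \cite{HPS98,BGH01}. We include the usual proof.

\begin{lemma}\label{lem:ibp}
Let $\xi$ be a centred Gaussian vector in $\R^n$ with covariance matrix $\Sigma$. If $\Phi,\Psi\in C^1(\R^n)$ are bounded and have bounded gradients, then
\[
|\Cov(\Phi(\xi),\Psi(\xi))|\leq\sup_{z,\tilde z\in\R^n}\Big|\sum_{i,j}\Sigma_{ij}\,\partial_i\Phi(z)\,\partial_j\Psi(\tilde z)\Big|.
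\]
\end{lemma}

\begin{proof}
Let $\tilde\xi$ be an independent copy of $\xi$ and put $\xi_t=\xi\cos t+\tilde\xi\sin t$. Then $\xi_t$ and its derivative $\dot\xi_t$ are independent copies of $\xi$, and $\xi=\xi_t\cos t-\dot\xi_t\sin t$. Gaussian integration by parts in $\dot\xi_t$ gives
\[
\frac{\mathrm{d}}{\mathrm{d}t}\E[\Phi(\xi)\Psi(\xi_t)]
=\E[\Phi(\xi)\,\dot\xi_t\cdot\nabla\Psi(\xi_t)]
=-\sin t\;\E[\nabla\Phi(\xi)\cdot\Sigma\nabla\Psi(\xi_t)].
\]
Integrate over $t\in[0,\pi/2]$.
\end{proof}

The second is Kahane's convexity inequality \cite{Ka85}, \cite[Theorem 2.1]{RV14}, for the convex functions $t\mapsto e^{-\lambda t}$.

\begin{theorem}[Kahane]\label{thm:kahane}
Let $U$ and $V$ be continuous centred Gaussian fields on a compact subset of $\R^d$ carrying a finite measure $m$. If $\E[U(u)U(v)]\leq\E[V(u)V(v)]$ for all $u,v$, then for all $\lambda>0$
\[
\E\exp\Big(-\lambda\int e^{U-\frac12\E[U^2]}\df m\Big)\leq\E\exp\Big(-\lambda\int e^{V-\frac12\E[V^2]}\df m\Big).
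\]
\end{theorem}

\subsection{Log-correlated fields and Gaussian multiplicative chaos}

For test functions supported in a compact set $K\subset D$ we have
\begin{equation}\label{eq:sup}
\E[\innerp{G}{f}^2]\leq\|f\|_\infty^2\int_{K\times K}|C_G(x,y)|\df x\df y.
\end{equation}
Hence $\innerp{G}{f}:=\lim_{\delta\to0}\int fG_\delta\df y$ exists in $L^2(\P)$ for all $f\in C_c(D)$, is linear in $f$, and satisfies \eqref{eq:sup}. In particular $x\mapsto\innerp{G}{\eta_{\eps,x}}$ is continuous in $L^2(\P)$, and we take a jointly measurable version of it.

We need moments of the chaos for only one reference field and at only one scale. Fix a smooth, radial, non-negative and positive definite function $k$ with support in $B_1(0)$ and $k(0)=1$. Let $S$ be the $\star$-scale invariant field on $\R^d$ with covariance $C_S(x,y)=\int_1^\infty k(t(x-y))\,t^{-1}\df t$. This kernel has the form \eqref{eq:kernel}. No coupling between $S$ and $G$ will be used.

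\begin{theorem}\label{thm:moments}
For $\gamma\in(0,\sqrt{2d}]$ the measure $\nu_{\gamma,S}$ exists, and $\E[\nu_{\gamma,S}(B)^q]<\infty$ for every ball $B$ and every $q\in(-\infty,1)$.
\end{theorem}

For $\gamma<\gamma_c$ see \cite{Ka85} and \cite[Proposition 3.6]{RoV10}. For $\gamma=\gamma_c$ see \cite[Theorem 5 and Corollary 6]{DRSV14}; the measure constructed there is the limit of \eqref{eq:approx} by \cite{JS17,La24}. The same moment bounds are quoted in \cite{Vi24}. Since $\eta$ lies between positive multiples of the indicator functions of two balls, we obtain
\begin{equation}\label{eq:ref}
\E[Z_*^{1/2}]+\E[Z_*^{-1/2}]<\infty,\qquad\text{where } Z_*:=\nu_{\gamma,S}(\eta).
\end{equation}

\section{Proofs of the main results}\label{sec:proofs}

Let $G$ and $\gamma$ be as in Theorem \ref{thm:A}. The error in the reconstruction at the point $x$ is
\[
\Delta_\eps(x):=\frac1\gamma\log\nu_{\gamma,G}(\eta_{\eps,x})-\innerp{G}{\eta_{\eps,x}}.
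\]

\begin{proposition}\label{prop:main}
Let $K\subset D$ be compact. There is a constant $C$ such that, whenever $B_{2\eps}(x)\subset K$,
\begin{equation}\label{eq:var}
\E[\Delta_\eps(x)^2]\leq C\log^2(\eps^{-1}).
\end{equation}
If also $B_{2\eps}(x')\subset K$ and $|x-x'|>2\eps$, then
\begin{equation}\label{eq:cov}
|\Cov(\Delta_\eps(x),\Delta_\eps(x'))|\leq4\sup_{|y-x|\leq\eps,\ |y'-x'|\leq\eps}|C_G(y,y')-C_G(x,x')|.
\end{equation}
\end{proposition}

\subsection{Proofs of Theorems \ref{thm:A} and \ref{thm:B} assuming Proposition \ref{prop:main}}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Since $G$ is centred, $F_{\gamma,\eps,\eta}(x)=\E[\Delta_\eps(x)]$, which is finite by \eqref{eq:var}. Let $K\subset D$ be a compact neighbourhood of $\supp(\psi)$, and take $\eps\leq1/16$ so small that $B_{2\eps}(x)\subset K$ for all $x\in\supp(\psi)$. The integral in the theorem equals
\[
\innerp{G}{\psi*\eta_\eps}+R_\eps,\qquad R_\eps:=\int_D\psi(x)\big(\Delta_\eps(x)-\E[\Delta_\eps(x)]\big)\df x.
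\]
As $\psi*\eta_\eps\to\psi$ uniformly, the first term tends to $\innerp{G}{\psi}$ in $L^2(\P)$ by \eqref{eq:sup}. For the second, \eqref{eq:var} and Fubini's theorem give
\[
\E[R_\eps^2]=\int_{D\times D}\psi(x)\psi(x')\Cov(\Delta_\eps(x),\Delta_\eps(x'))\df x\df x'.
\]
For $|x-x'|\leq\sqrt\eps$ we bound the covariance by \eqref{eq:var} and Cauchy--Schwarz. For $|x-x'|>\sqrt\eps\geq4\eps$ we use \eqref{eq:cov}. In that supremum $|y-y'|$ differs from $|x-x'|$ by at most $2\eps$, so their logarithms differ by at most $4\eps/|x-x'|\leq4\sqrt\eps$. If $\omega$ is the modulus of continuity of $g_G$ on $K\times K$, we get
\[
\E[R_\eps^2]\leq C\big(\eps^{d/2}\log^2(\eps^{-1})+\sqrt\eps+\omega(2\eps)\big)\overset{\eps\to0}{\longrightarrow}0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Bounding $e^{\gamma H}$ from above and below on the support of $\eta_{\eps,x}$ gives
\[
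\Big|\frac1\gamma\log\nu_{\gamma,X}(\eta_{\eps,x})-\frac1\gamma\log\nu_{\gamma,G}(\eta_{\eps,x})-H(x)\Big|\leq\sup_{|y-x|\leq\eps}|H(y)-H(x)|.
\]
Almost surely the right-hand side tends to zero uniformly in $x\in\supp(\psi)$. Integrate against $\psi$ and apply Theorem \ref{thm:A}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}

\begin{proof}[Proof of the variance bound \eqref{eq:var}]
Put $Z:=\nu_{\gamma,G}(\eta_{\eps,x})$. We compare $Z$ with $Z_*$. By \eqref{eq:kernel}, for distinct $u,v\in B_2(0)$,
\begin{equation}\label{eq:compare}
|C_G(x+\eps u,x+\eps v)-C_S(u,v)|\leq a:=\log(\eps^{-1})+C.
\end{equation}
Mollifying in $u$ and $v$ shows that for $\delta<1$ the covariances of the fields $G_{\eps\delta}(x+\eps u)$ and $S_\delta(u)$, $|u|\leq1$, also differ by at most $a$. So if we add $\sqrt a N$ to either field, where $N$ is an independent standard Gaussian variable, its covariance dominates that of the other.

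Multiply the fields by $\gamma$, apply Theorem \ref{thm:kahane} in both directions with $m(\mathrm{d}u)=c_\delta\eta(u)\df u$, and let $\delta\to0$. Since $c_\delta/c_{\eps\delta}\to1$, bounded convergence gives, with $W:=e^{\gamma\sqrt aN-\gamma^2a/2}$,
\[
\E[e^{-\lambda Z}]\leq\E[e^{-\lambda WZ_*}]
\qquad\text{and}\qquad
\E[1-e^{-\lambda WZ}]\leq\E[1-e^{-\lambda Z_*}].
\]
Integrate over $\lambda>0$, the first inequality against $\lambda^{-1/2}\df\lambda$ and the second against $\lambda^{-3/2}\df\lambda$. This yields
\[
\E[Z^{-1/2}]\leq\E[W^{-1/2}]\,\E[Z_*^{-1/2}]
\qquad\text{and}\qquad
\E[W^{1/2}]\,\E[Z^{1/2}]\leq\E[Z_*^{1/2}].
\]
Here $\E[W^{-1/2}]=e^{3\gamma^2a/8}$ and $\E[W^{1/2}]=e^{-\gamma^2a/8}$. By \eqref{eq:ref}, therefore, $Z>0$ a.s.\ and
\[
\E\big[e^{(|\log Z|-\gamma^2a)/2}\big]\leq e^{-\gamma^2a/2}\,\E[Z^{1/2}+Z^{-1/2}]\leq C.
\]
Since $\max(t,0)^2\leq8e^{t/2}$, it follows that $\|\log Z\|_{L^2(\P)}\leq\gamma^2a+C$. Finally, \eqref{eq:compare} gives $\E[\innerp{G}{\eta_{\eps,x}}^2]\leq a+\E[\innerp{S}{\eta}^2]$, and \eqref{eq:var} follows.
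\end{proof}

\begin{proof}[Proof of the covariance bound \eqref{eq:cov}]
Let $B$ and $B'$ be the closed balls of radius $\eps$ around $x$ and $x'$. Fix $\delta<\eps$, and let $C_{G_\delta}$ be the covariance of $G_\delta$. Fix also $M>0$ and put $\tau(t)=M\tanh(t/M)$, so that $\tau$ is bounded and $|\tau'|\leq1$.

We first treat a discrete version of $\tau(\Delta_\eps(x))$. Replace $G$ by $G_\delta$, and replace $\eta_{\eps,x}(y)\df y$ by a probability measure with masses $q_i$ at finitely many points $y_i\in B$. This leads to the following function of the variables $z_i=G_\delta(y_i)$:
\[
\Phi(z):=\tau(L(z)),\qquad
L(z):=\frac1\gamma\log\Big(\sum_iq_iw_ie^{\gamma z_i}\Big)-\sum_iq_iz_i,
\]
where $w_i:=c_\delta e^{-\frac{\gamma^2}{2}\E[G_\delta(y_i)^2]}$. The gradient of $L$ is the difference of two probability vectors,
\[
\partial_iL(z)=\frac{q_iw_ie^{\gamma z_i}}{\sum_lq_lw_le^{\gamma z_l}}-q_i.
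\]
Consequently, at every point,
\begin{equation}\label{eq:grad}
\sum_i\partial_i\Phi=0\qquad\text{and}\qquad\sum_i|\partial_i\Phi|\leq2.
\end{equation}
Define $\Psi$ in the same way from a probability measure on finitely many points $y_j'\in B'$. Apply Lemma \ref{lem:ibp} to the Gaussian vector $\xi$ formed by all the $G_\delta(y_i)$ and $G_\delta(y_j')$. By the first part of \eqref{eq:grad} we may subtract any constant from the covariances. With the second part this gives
\begin{equation}\label{eq:discrete}
\begin{split}
|\Cov(\Phi(\xi),\Psi(\xi))|
&\leq\sup_{z,\tilde z}\Big|\sum_{i,j}\big(C_{G_\delta}(y_i,y_j')-C_G(x,x')\big)\,\partial_i\Phi(z)\,\partial_j\Psi(\tilde z)\Big|\\
&\leq4\sup_{B\times B'}|C_{G_\delta}-C_G(x,x')|.
\end{split}
\end{equation}

It remains to remove the approximations. Let the discrete measures converge weakly to $\eta_{\eps,x}(y)\df y$ and $\eta_{\eps,x'}(y)\df y$. Since $G_\delta$ and its variance are continuous, $L(\xi)$ converges a.s.\ to
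\[
\frac1\gamma\log\nu_{\gamma,\delta,G}(\eta_{\eps,x})-\int\eta_{\eps,x}G_\delta\df y.
\]
As $\delta\to0$, this converges in probability to $\Delta_\eps(x)$. The same holds at $x'$. Moreover $C_{G_\delta}\to C_G$ uniformly on $B\times B'$, because the balls are disjoint. Since $\tau$ is bounded, \eqref{eq:discrete} passes through both limits and becomes
\[
\big|\Cov\big(\tau(\Delta_\eps(x)),\tau(\Delta_\eps(x'))\big)\big|\leq4\sup_{B\times B'}|C_G-C_G(x,x')|.
\]
Now let $M\to\infty$. Then $\tau(t)\to t$ and $|\tau(t)|\leq|t|$, so \eqref{eq:var} and dominated convergence give \eqref{eq:cov}.
\end{proof}

\end{document}
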